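\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RG}{\mathrm{R}\Gamma_c}
\newcommand{\SP}{\mathbf{SP}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\begin{document}

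\title[A Short Proof of the Main Conjecture over Finite Fields]{A Short Proof of the Noncommutative Iwasawa Main Conjecture for Varieties over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Witte's noncommutative Iwasawa main conjecture for separated schemes of finite type over a finite field, for all adic coefficient rings and all admissible coverings. The torsion property follows from Fitting's lemma and division of a power series by a linear polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The main conjecture of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV}, \cite{FK} has a geometric counterpart, in which the number field is replaced by a separated scheme $X$ of finite type over a finite field $\FF$ with $q$ elements. This counterpart is a theorem of Witte \cite{W}. We give a shorter and more explicit proof of it.

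We first recall the basic case. Let $\ell\nmid q$ be a prime and let $X$ be geometrically connected. Let $G=H\rtimes\Gamma$ be a quotient of its fundamental group, with $H$ a compact $\ell$-adic Lie group and $\Gamma=\Gal(\FF_{q^{\ell^\infty}}/\FF)$. Write $\Xb=X\times_{\FF}\overline{\FF}$, let $\Fr\in\Gal(\overline{\FF}/\FF)$ be the geometric Frobenius, and let $\gamma$ be its image in $\Gamma$. Put $A=\Z_\ell[[H]]$ and $B=\Z_\ell[[G]]$. The elements $f\in B$ with $B/Bf$ finitely generated over $A$ form an Ore set $S$, and there is a boundary map
$$
d\colon\K_1(B_S)\to\K_0(B,B_S).
$$
Let $\cM(G)$ be the smooth sheaf with stalk $B$ and contragredient monodromy. A continuous $\Z_\ell$-representation $\rho$ of $G$ defines a smooth sheaf $\cM(\rho)$. It also defines a homomorphism $\rho\colon\K_1(B_S)\to Q(\Z_\ell[[\Gamma]])^\times$ to the units of the field of fractions, induced by $g\mapsto\det([g]\rho(g)^{-1})$, where $[g]$ is the image of $g$ in $\Gamma$.

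\begin{thm}[{\cite[Theorem~1.1]{W}}]\label{thm:intro}
Let $\cF$ be a flat constructible $\Z_\ell$-sheaf on $X$ and put $\cF_G=\cM(G)\otimes_{\Z_\ell}\cF$.
\begin{enumerate}
\item The complex $\RG(X,\cF_G)$ is perfect over $B$ and has $S$-torsion cohomology. The map $\id-\Fr$ is a quasi-automorphism of $B_S\otimes_B\RG(\Xb,\cF_G)$, so that it defines
$$\cL_G(X/\FF,\cF)=[\id-\Fr]^{-1}\in\K_1(B_S).$$
\item $d\cL_G(X/\FF,\cF)=[\RG(X,\cF_G)]^{-1}$.
\item $\rho(\cL_G(X/\FF,\cF))=L(\cM(\rho)\otimes_{\Z_\ell}\cF,\gamma^{-1})$ for every $\rho$ as above.
\end{enumerate}
\end{thm}

In Section~\ref{sec:IMC} we prove the general form of the theorem \cite[Theorem~8.1, Corollary~8.2, Theorem~8.6]{W}. There $X$ may be disconnected, $G$ need only be topologically finitely generated and virtually pro-$\ell$, $\Z_\ell$ is replaced by any adic $\Z_\ell$-algebra, and $\cF$ may be a complex. Parts (1) and (2) allow $\ell\mid q$.

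The essential point is (1). In \cite{W}, and again in the survey \cite{Wsurvey}, it is proved by reducing to finite $H$, passing to a finite covering of $X$ to remove $H$, and computing a limit of cohomology groups along the cyclotomic tower. This needs a criterion of Nakayama type for perfectness over $A$, and compatibilities for changes of the group and of the base scheme.

We make no such reductions. Over $\Xb$ the structure group of the covering reduces from $G$ to $H$. Hence
$$
\RG(\Xb,\cF_G)\cong B\otimes_AP,\qquad \Fr=\gamma^{-1}\otimes\varphi,
$$
for a strictly perfect complex $P$ of $A$-modules with a semilinear endomorphism $\varphi$. With $t=\gamma-1$ we have $B\otimes_AP=P[[t]]$, and $\id-\Fr$ is, up to a unit, the linear polynomial $t-(\varphi-1)$. Division with remainder gives
$$
\RG(X,\cF_G)\cong P_+[-1],
$$
where $P_+$ is the direct summand of $P$ on which $\varphi-1$ is topologically nilpotent. This complex is visibly perfect over $A$.

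The definition of $\cL_G$, the use of the Hochschild--Serre triangle and the reduction of (3) to the trace formula are Witte's. So are the above description of $\Fr$ for $H=1$ \cite[Proposition~7.2]{W} and, for finite $H$, a version of the formula for $\RG(X,\cF_G)$ on cohomology groups \cite[Section~2.1]{Wsurvey}. For $P=P_+$ our division lemma is a case of an exact sequence of Schneider and Venjakob \cite[Proposition~2.2]{SV}, extended in \cite{Wsplit}. Our contribution is to describe $\Fr$ over $A$ for every $H$ and to combine this with the Fitting decomposition. No result of \cite{W} is used. In particular we do not need, and do not reprove, the transformation rules \cite[Theorem~8.4]{W}.

Section~\ref{sec:sheaves} collects the standard facts on \'etale cohomology that we use. Section~\ref{sec:loc} sets up the $\K$-groups and proves the division lemma. Section~\ref{sec:coverings} describes the Frobenius, and Section~\ref{sec:IMC} contains the main theorems.

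For Burns's results on interpolation when $\ell\mid q$, see the account in \cite{Wsurvey}. Selmer groups over function fields are treated in \cite{Wff}, and the vanishing of their $\mu$-invariants has recently been revisited by Ray \cite{Ray}.

\section{Perfect Complexes of Adic Sheaves}\label{sec:sheaves}

From now on $\ell$ is any prime and $X$ is any separated $\FF$-scheme of finite type. Modules are left modules unless stated otherwise. A complex is \emph{strictly perfect} if it is bounded with finitely generated projective terms, and \emph{perfect} if it is quasi-isomorphic to such a complex.

Let $R$ be a finite $\Z_\ell$-algebra, that is, one with finitely many elements. Let $\DD(X,R)$ be the full subcategory of the derived category given by bounded complexes of flat constructible sheaves of $R$-modules. We use three classical facts about $\cK\in\DD(X,R)$.
\begin{itemize}
\item[(E1)] The complexes $\RG(\Xb,\cK)$ and $\RG(X,\cK)$ are perfect \cite[Rapport, 4.9]{SGA4h}. Their formation commutes naturally with $N\otimes^{\mathrm L}_R-$ for bounded complexes $N$ of right $R$-modules \cite[XVII, 5.2.9]{SGA4}.
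\item[(E2)] (Hochschild--Serre.) $\RG(X,\cK)[1]$ is a cone of $\id-\Fr$ on $\RG(\Xb,\cK)$.
\item[(E3)] (Trace formula \cite[Fonctions $L$ mod $\ell^n$, 2.2]{SGA4h}.) Let $R$ be commutative and $\ell\nmid q$. If an endomorphism $\psi$ of a strictly perfect complex $Q$ represents $\Fr$ on $\RG(\Xb,\cK)$, then the Euler product over the closed points,
$$L(\cK,T)=\prod_x\det(1-T^{\deg x}\Fr_x\mid\cK_{\bar x})^{-1}\in R[[T]]^\times,$$
equals $\prod_i\det(1-T\psi\mid Q^i)^{(-1)^{i+1}}$.
\end{itemize}

\begin{defn}
A \emph{coefficient ring} is a limit $R=\varprojlim R_n$ of a sequence of finite $\Z_\ell$-algebras whose transition maps are surjective with nilpotent kernels. It is \emph{adic} if one can take $R_n=R/\Jac(R)^n$. An object of $\DD(X,R)$ is a sequence of objects $\cK_n\in\DD(X,R_n)$ with isomorphisms $R_n\otimes^{\mathrm L}_{R_{n+1}}\cK_{n+1}\cong\cK_n$.
\end{defn}

Let $\Lambda$ be adic and let $G$ be a topologically finitely generated profinite group with an open pro-$\ell$-subgroup. Choose a neighbourhood basis $U_1\supset U_2\supset\cdots$ of open normal pro-$\ell$-subgroups. Then $\Lambda[[G]]=\varprojlim\Lambda_n[G/U_n]$ is a coefficient ring, because the augmentation ideal of a finite $\ell$-group over $\Z/\ell^r$ is nilpotent. So is $\Lambda[[H]]=\varprojlim\Lambda_n[H/H\cap U_n]$ for every closed subgroup $H$.

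The passage to the limit is standard; compare \cite[XV, 3.3]{SGA5} and \cite[1.6.5]{FK}.

\begin{lem}\label{lem:limit}
Let $R$ be a coefficient ring.
\begin{enumerate}
\item Every sequence of perfect $R_n$-complexes $K_n$ with isomorphisms $R_n\otimes^{\mathrm L}K_{n+1}\cong K_n$ is induced by a strictly perfect complex of $R$-modules.
\item Let $P,P'$ be strictly perfect over $R$, with reductions $P_n,P'_n$ over $R_n$. In the derived categories, $\Hom(P,P')=\varprojlim\Hom(P_n,P'_n)$. If $P_n\cong P'_n$ for all $n$, then $P\cong P'$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent each $K_n$ by a minimal complex, that is, a strictly perfect complex whose differentials vanish modulo the radical. Reduction preserves minimality, and a quasi-isomorphism of minimal complexes is an isomorphism. So $R_n\otimes K_{n+1}\cong K_n$ as complexes. The limit is strictly perfect by Nakayama's lemma and lifting of idempotents. For (2), the Hom-complexes over $R_n$ are finite. Inverse limits of finite groups are exact, and an inverse limit of nonempty finite sets of isomorphisms is nonempty.
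\end{proof}

For $\cK\in\DD(X,R)$ we may therefore regard $\RG(X,\cK)$ and $\RG(\Xb,\cK)$ as strictly perfect complexes of $R$-modules, with $\Fr$ a chain map defined up to homotopy. They compute the homotopy limits of the complexes at finite level, and (E2) and (E3) hold over $R$.

\section{Localisation}\label{sec:loc}

Let $\Lambda$ and $G$ be as above. Suppose that $G=H\rtimes\Gamma$, where $\Gamma\cong\Z_\ell$ has the topological generator $\gamma$. Put $A=\Lambda[[H]]$ and $B=\Lambda[[G]]$.

Let $\SP(B)$ be the Waldhausen category of strictly perfect complexes of $B$-modules, with degreewise split injections as cofibrations. Let $\SP^H(B)$ be the subcategory of complexes that are perfect over $A$. Let $w_H\SP(B)$ be $\SP(B)$ with the maps whose cones lie in $\SP^H(B)$ as weak equivalences. Waldhausen's localisation theorem \cite[1.8.2]{TT} gives an exact sequence, natural for exact functors,
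$$
\K_1(B)\to\K_1(w_H\SP(B))\xrightarrow{d}\K_0(\SP^H(B)).
$$
For an Ore set, the same construction gives the classical localisation sequence \cite{WY}. As in \cite{W}, we fix the sign so that the classical boundary map sends a denominator $s$ to $[\Cone(s)]^{-1}$.

A weak equivalence $\alpha\colon C\to C$ has a class $[\alpha]$ in $\K_1$. This class is multiplicative in exact sequences and is trivial if $C$ is acyclic \cite{MT}.

\begin{lem}\label{lem:K}
The class $[\alpha]\in\K_1(w_H\SP(B))$ depends only on the pair $(C,\alpha)$ in the derived category, and $d[\alpha]=[\Cone(\alpha)]^{-1}$.
\end{lem}
\begin{proof}
Let $a\colon C\to C'$ be a quasi-isomorphism with $a\alpha$ homotopic to $\alpha'a$. The homotopy gives an endomorphism of the acyclic complex $\Cone(a)$ which is $\alpha'$ on $C'$ and induces $\alpha[1]$ on the quotient. Hence $[\alpha']=[\alpha[1]]^{-1}$. The case $a=\id$ gives the same value for $[\alpha]$.

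Now let $x$ act on $C$ by $\alpha$. The exact functor $C\otimes_{\Z[x]}-\colon\SP(\Z[x])\to\SP(B)$ sends $\Cone(x)$ to $\Cone(\alpha)$. The complexes with $x$-power torsion cohomology form the thick subcategory generated by $\Cone(x)$, so they are sent to $\SP^H(B)$. By naturality, the formula for $d[\alpha]$ is the image of the classical formula $d[x]=[\Cone(x)]^{-1}$ for $\Z[x]\subset\Z[x^{\pm1}]$.
\end{proof}

Call an additive map $\varphi$ between $A$-modules \emph{semilinear} if $\varphi(ap)=\gamma a\gamma^{-1}\varphi(p)$. It then induces a $B$-linear map
$$
\gamma^{-1}\otimes\varphi\colon\ b\otimes p\mapsto b\gamma^{-1}\otimes\varphi(p)
$$
on the extensions of scalars to $B$. The following division lemma is the heart of the proof.

\begin{lem}\label{lem:division}
Let $\varphi$ be a semilinear endomorphism of a finitely generated projective $A$-module $P$. Put $u=\gamma^{-1}\otimes\varphi$ and
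$$
P_+=\{p\in P:\ \varphi^{\ell^j}(p)\to p\text{ as }j\to\infty\}.
$$
Then $P_+$ is a direct summand of the $A$-module $P$, the map $\id-u$ is injective, and
\begin{equation}\label{eq:division}
B\otimes_AP=\im(\id-u)\oplus P_+.
\end{equation}
\end{lem}
\begin{proof}
As $\gamma^{\ell^j}\to1$, the subset $P_+$ is an $A$-submodule. Put $\nu=\varphi-1$. Conjugation by $\gamma$ preserves the kernel of $A\to A_n$, so $\nu$ acts on the finite $\ell$-groups $A_n\otimes_AP$. An element of such a group is killed by a power of $\nu$ if and only if it is fixed by some $\varphi^{\ell^j}$, because $\nu^{\ell^j}\equiv\varphi^{\ell^j}-1\bmod\ell$. Apply Fitting's lemma to each of these groups and take the limit. We obtain
$$
P=P_+\oplus P_-,
$$
where $\nu$ is topologically nilpotent on $P_+$ and bijective on the closed subgroup $P_-$.

Put $t=\gamma-1$. Then $B=\prod_{i\ge0}t^iA$, so
$$
B\otimes_AP=P_+[[t]]\oplus P_-[[t]],\qquad \id-u=(t-\nu)\gamma^{-1},
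$$
with $\nu$ acting on coefficients. The factor $\gamma^{-1}=(1+t)^{-1}$ is bijective on both summands. On $P_-[[t]]$ the map $t-\nu=-\nu(1-t\nu^{-1})$ is bijective. On $P_+[[t]]$ we divide with remainder. Given $f=\sum t^if_i$, the equation $f=(t-\nu)g+p$ with $p\in P_+$ reads $f_0=p-\nu g_0$ and $f_{i+1}=g_i-\nu g_{i+1}$. Since $\nu$ is topologically nilpotent, it has the unique solution
$$
g_i=\sum_{j\ge0}\nu^jf_{i+j+1},\qquad p=\sum_{j\ge0}\nu^jf_j.
$$
This proves injectivity and \eqref{eq:division}. Both summands in \eqref{eq:division} are $A$-submodules, so the projection to $P_+$ restricts to an $A$-linear retraction $P\to P_+$.
\end{proof}

\section{Frobenius and Admissible Coverings}\label{sec:coverings}

A \emph{principal $G$-covering} $Y\to X$ is a compatible system of \'etale right $G/U$-torsors $Y/U$, indexed by the open normal subgroups $U$ of $G$.

\begin{defn}
The covering is \emph{admissible} if $G=H\rtimes\Gamma$ is as in Section~\ref{sec:loc} and $Y/H$ is the $\Gamma$-covering $X\times_\FF\FF_{q^{\ell^\infty}}$. We then take $\gamma\in\Gamma$ to be the image of $\Fr$.
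\end{defn}

Let $\cM(G)$ be the sheaf of $B$-modules generated by symbols $[y]$, for the local sections $y$ of $Y$, with the relations $[yg]=g^{-1}[y]$. Here and below, constructions with sheaves are made at each finite level $n$. The sheaf $\cM(G)$ is locally free of rank one, and $\Lambda$ acts on it from the right by $b[y]\lambda=b\lambda[y]$. For $\cF\in\DD(X,\Lambda)$ put
$$
\cF_G=\cM(G)\otimes_\Lambda\cF\in\DD(X,B).
$$
This is the complex denoted by $f_!f^*\cF$ in \cite{W}.

Let $\theta=\id\times\Spec(\Fr)$, an automorphism of $\Xb$ over $X$. If $\cK$ is pulled back from $X$ to $\Xb$, there is a canonical isomorphism $c\colon\theta^*\cK\to\cK$. By definition, $\Fr$ acts on $\RG(\Xb,\cK)$ as $c\circ\theta^*$. On $\cM(G)$ the map $c$ is given by $[y]\mapsto[y\circ\theta]$.

\begin{prop}\label{prop:frob}
Let $Y\to X$ be admissible and $\cF\in\DD(X,\Lambda)$. There is a strictly perfect complex $P$ of $A$-modules with a semilinear chain map $\varphi\colon P\to P$ such that, in the derived category of $B$-modules,
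$$
\bigl(\RG(\Xb,\cF_G),\,\Fr\bigr)\cong\bigl(B\otimes_AP,\ \gamma^{-1}\otimes\varphi\bigr).
$$
\end{prop}
\begin{proof}
The inclusion $\FF_{q^{\ell^\infty}}\subset\overline{\FF}$ gives a section $s$ of $Y/H$ over $\Xb$ with $s\circ\theta=s\gamma$. The local sections of $Y$ above $s$ form a principal $H$-covering $Z$ of $\Xb$. Let $\cM(H)$ be its sheaf of $A$-modules. Over $\Xb$ we have
$$
B\otimes_A\cM(H)\cong\cM(G),\qquad b\otimes[z]\mapsto b[z].
$$
If $z$ is a local section of $Z$, then so is $z'=(z\circ\theta)\gamma^{-1}$, and $(zh)'=z'\gamma h\gamma^{-1}$ for $h\in H$. Hence $[z]\mapsto[z']$ defines a semilinear map $\varphi_0\colon\theta^*\cM(H)\to\cM(H)$, compatible with the right action of $\Lambda$. Moreover
$$
c(b[z])=b[z'\gamma]=b\gamma^{-1}[z'],
$$
that is, $c=\gamma^{-1}\otimes\varphi_0$.

Let $P=\RG(\Xb,\cM(H)\otimes_\Lambda\cF)$, and let $\varphi$ be induced by $(\varphi_0\otimes c)\circ\theta^*$. Since $B_n\otimes_{A_n}-$ commutes with $\RG$, the assertion holds at every finite level. Lemma~\ref{lem:limit} gives it in the limit. The lemma applies to $\varphi$ because a semilinear map $P\to P$ is the same as an $A$-linear map $P\to\gamma^{-1}A\otimes_AP$, whose target is strictly perfect.
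\end{proof}

\section{The Iwasawa Main Conjecture}\label{sec:IMC}

Fix an adic $\Z_\ell$-algebra $\Lambda$, an admissible covering $Y\to X$ with group $G=H\rtimes\Gamma$, and $\cF\in\DD(X,\Lambda)$. Let $(P,\varphi)$ be as in Proposition~\ref{prop:frob}.

\begin{thm}\label{thm:main}
Let $\ell$ be any prime.
\begin{enumerate}
\item $\RG(X,\cF_G)$ is quasi-isomorphic over $A$ to the strictly perfect complex $P_+[-1]$. In particular it lies in $\SP^H(B)$, and $\id-\Fr$ on $\RG(\Xb,\cF_G)$ defines an element
$$\cL_G(X/\FF,\cF)=[\id-\Fr]^{-1}\in\K_1(w_H\SP(B)).$$
\item $d\cL_G(X/\FF,\cF)=[\RG(X,\cF_G)]^{-1}$ in $\K_0(\SP^H(B))$.
\end{enumerate}
\end{thm}
\begin{proof}
By (E2) and Proposition~\ref{prop:frob}, $\RG(X,\cF_G)[1]$ is the cone of $\id-\gamma^{-1}\otimes\varphi$ on $B\otimes_AP$. Apply Lemma~\ref{lem:division} in each degree. It shows that this map is injective, and that the strictly perfect subcomplex $P_+$ of $P$ maps isomorphically onto its cokernel. This proves (1). By Lemma~\ref{lem:K},
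$$
d\cL_G(X/\FF,\cF)=[\Cone(\id-\Fr)]=[\RG(X,\cF_G)]^{-1}.\qedhere
$$
\end{proof}

We turn to interpolation. Let $k$ be prime to $\ell$ and put $\Gamma_k=\Gal(\FF_{q^{k\ell^\infty}}/\FF)$. Suppose that $Y$ contains the corresponding covering: there is a surjection $\pi\colon G\to\Gamma_k$, with kernel $H'$ open in $H$, such that $Y/H'=X\times_\FF\FF_{q^{k\ell^\infty}}$. For $k=1$ this always holds. Let $\delta\in\Gamma_k$ be the image of $\Fr$.

Let $\Omega$ be a commutative adic $\Z_\ell$-algebra; such a ring is noetherian. Put $D=\Omega[[\Gamma_k]]$, and let $\Sigma\subset D$ consist of the elements that become nonzerodivisors in $(\Omega/\Jac\Omega)[[\Gamma_k]]$. The last ring is a finite product of power series rings over finite fields, and $\delta$ is nonconstant in each factor. Hence $D_\Sigma$ is semilocal, the determinant identifies $\K_1(D_\Sigma)$ with $D_\Sigma^\times$, and
\begin{equation}\label{eq:poly}
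f(\delta^{-1})\in\Sigma\qquad\text{for all }f\in1+T\Omega[T].
\end{equation}

Let $M$ be a bounded complex of continuous $\Omega$-$B$-bimodules which is strictly perfect over $\Omega$. Put
$$
\widetilde M=M\otimes_B\cM(G),\qquad E=D\otimes_\Omega M,
$$
where $B$ acts on $E$ by $(x\otimes m)\lambda g=x\pi(g)\otimes m\lambda g$. The next lemma only serves to define the evaluation map. Its proof follows that of \cite[Proposition~4.6]{W}.

\begin{lem}\label{lem:eval}
If $C\in\SP^H(B)$, then $E\otimes_BC$ has $\Sigma$-torsion cohomology. Hence $D_\Sigma\otimes_DE\otimes_B-$ induces a homomorphism $\Phi_M\colon\K_1(w_H\SP(B))\to D_\Sigma^\times$.
\end{lem}
\begin{proof}
As $A$ is finite and free over $A'=\Lambda[[H']]$, there is a quasi-isomorphism $C'\to C$ with $C'$ strictly perfect over $A'$. A continuous section of $\pi$ shows that $B$ is a free compact $A'$-module. So both complexes are bounded complexes of projective compact $A'$-modules, and $C'\to C$ is a continuous homotopy equivalence. The map $m\otimes g\mapsto\pi(g)\otimes mg$ identifies $M\hat\otimes_{A'}B$ with $E$. Therefore
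$$
E\otimes_BC\cong M\hat\otimes_{A'}C\simeq M\otimes_{A'}C'
$$
has finitely generated cohomology over $\Omega$. By Cayley--Hamilton, $\delta$ satisfies a monic polynomial on this cohomology, and \eqref{eq:poly} applies.
\end{proof}

\begin{thm}\label{thm:interpolation}
Assume $\ell\nmid q$. Then $L(\widetilde M\otimes_\Lambda\cF,T)$ is a quotient of polynomials in $1+T\Omega[T]$, and
$$
\Phi_M\bigl(\cL_G(X/\FF,\cF)\bigr)=L(\widetilde M\otimes_\Lambda\cF,\delta^{-1})\quad\text{in }D_\Sigma^\times.
$$
\end{thm}
\begin{proof}
Let $s$ be the canonical section of $Y/H'$ over $\Xb$, so that $s\circ\theta=s\delta$. Using local sections $y$ of $Y$ above $s$, define an isomorphism over $\Xb$ by
$$
E\otimes_B\cM(G)\to D\otimes_\Omega\widetilde M,\qquad (x\otimes m)\otimes[y]\mapsto x\otimes(m\otimes[y]).
$$
It does not depend on $y$, since $\pi(H')=1$. We have $y\circ\theta=y'g$ with $y'$ above $s$ and $\pi(g)=\delta$, so the isomorphism carries $c$ to $\delta^{-1}\otimes c$.

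Let $(Q,\psi)$ represent $\Fr$ on $\RG(\Xb,\widetilde M\otimes_\Lambda\cF)$, with $Q$ strictly perfect over $\Omega$. Tensor the above isomorphism with $\cF$. Then (E1) and Lemma~\ref{lem:limit} give
$$
\bigl(E\otimes_B\RG(\Xb,\cF_G),\,\id\otimes\Fr\bigr)\cong\bigl(D\otimes_\Omega Q,\ \delta^{-1}\otimes\psi\bigr).
$$
By \eqref{eq:poly}, $\id-\delta^{-1}\otimes\psi$ is invertible over $D_\Sigma$ in each degree. Hence
$$
\Phi_M\bigl(\cL_G(X/\FF,\cF)\bigr)=\prod_i\det(1-\delta^{-1}\psi\mid D\otimes_\Omega Q^i)^{(-1)^{i+1}},
$$
and both assertions follow from (E3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $\Lambda=\Omega=\Z_\ell$ and $k=1$. The ring $A$ is noetherian, and a $B$-module that is finitely generated over $A$ is $S$-torsion \cite[Proposition~2.3]{CFKSV}. So the objects of $\SP^H(B)$ have $S$-torsion cohomology, and our localisation sequence maps to the one for $S$. Theorem~\ref{thm:main} gives (1) and (2). For (3), let $M$ be the space of $\rho$, with $mg=\rho(g)^{-1}m$. Then $\widetilde M=\cM(\rho)$, and $g$ acts on $E$ by $[g]\rho(g)^{-1}$. Thus $\Phi_M$ is evaluation at $\rho$, and Theorem~\ref{thm:interpolation} applies.
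\end{proof}

\begin{rem}
The general statements of \cite[Section~8]{W} are phrased with inverse systems of $DG$-flat perfect complexes. Such a system of sheaves defines an object of $\DD(X,\Lambda)$. The functor $C\mapsto(C/JC)_J$, with $J$ running through the open ideals of $B$, is exact from $\SP(B)$ to the category $\mathbf{PDG}^{\mathrm{cont}}(B)$ used there, and it preserves perfectness over $A$. It carries Theorems~\ref{thm:main} and~\ref{thm:interpolation} to those statements.
\end{rem}

\begin{rem}
In Lemma~\ref{lem:division}, $P_-=P\cap\im(\id-u)$ is also an $A$-submodule. Therefore
$$
\cL_G(X/\FF,\cF)=[\id-u\mid B\otimes_AP_+]^{-1}\,[\id-u\mid B\otimes_AP_-]^{-1}.
$$
On $P_+\cong\operatorname{coker}(\id-u)$ the element $\gamma$ acts by $\varphi$. So the first factor is the algebraic $L$-function of $\RG(X,\cF_G)[1]$ given by the splitting of $d$ in \cite{Wsplit}. The second factor comes from $\K_1(B)$. It is an explicit form of the unit asked about at the end of \cite[Section~8]{W}.
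\end{rem}

\end{document}
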